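\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\title[Smooth rectifiability via the mean value inequality]{Smooth rectifiability of stationary varifolds\\ via the mean value inequality}
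\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brena, De Lellis and Franceschini that stationary integral varifolds, in any dimension and codimension, are $C^\infty$ rectifiable. We also recover their pointwise result on contact of infinite order with a smooth graph. Stationarity enters only through the mean value inequality for subharmonic functions, and integrality only through the lower bound on the density.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $m,n\geq 1$ and let $U\subset\R^{m+n}$ be open. In this note a \emph{varifold} $V$ in $U$ is a Radon measure $\|V\|=\Theta\,\cH^m\res E$, where $E$ is a countably $m$-rectifiable Borel set and $\Theta\geq1$ is a Borel function. It is \emph{integral} if $\Theta$ takes integer values, which we shall never need. An approximate tangent plane $T_zV$ exists at $\|V\|$-a.e.\ $z$, and $V$ is \emph{stationary} if
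\[
\int \Div_{T_zV}X\,d\|V\|(z)=0\qquad\text{for all }X\in C^1_c(U,\R^{m+n})\,.
\]
In that case, by the monotonicity formula, the density $\lim_{r\downarrow0}\|V\|(\B_r(z))/(\omega_mr^m)$ exists everywhere, is upper semicontinuous, and equals $\Theta(z)$ for $\|V\|$-a.e.\ $z$; see \cite[\S17]{Simon}. From now on $\Theta$ denotes this density and $\Sigma$ the support of $\|V\|$ in $U$. Thus $\Theta\geq1$ at \emph{every} point of $\Sigma$, and $\|V\|=\Theta\,\cH^m\res\Sigma$.

Allard \cite{Allard} proved that a relatively open and dense subset of $\Sigma$ is a smooth minimal submanifold. His theorem does not cover a point of higher density at which points of substantially lower density accumulate. Brena, Decio and De Lellis \cite{BDD} proposed to study the points near which other densities are rare in measure, and conjectured that there $V$ has contact of infinite order with a minimal graph. We work with the following version of their condition.

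\begin{definition}\label{d:good}
A point $z_0\in\Sigma$, of density $Q=\Theta(z_0)$, is \emph{good} if:
\begin{itemize}
\item[(G1)] the measures $A\mapsto r^{-m}\|V\|(z_0+rA)$ converge weakly$^*$ to $Q\,\cH^m\res\pi$ as $r\downarrow0$, for some $m$-plane $\pi$, called the tangent plane at $z_0$;
\item[(G2)] $\|V\|\big(\B_r(z_0)\cap\{\Theta<Q-t\}\big)=o(r^m)$ as $r\downarrow 0$, for every $t>0$.
\end{itemize}
\end{definition}

By rectifiability \cite[\S11]{Simon} and the Lebesgue--Besicovitch differentiation theorem, $\|V\|$-almost every point is good. Our purpose is to give a short proof of the next two statements.

\begin{theorem}[Smooth rectifiability]\label{t:rect}
If $V$ is a stationary varifold in $U$, there are countably many $C^\infty$ maps $f_k\colon\R^m\supset B_1\to U$, each parametrizing a graph over an $m$-dimensional disk, such that
\[
\|V\|\Big(U\setminus\bigcup_kf_k(B_1)\Big)=0\,.
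\]
\end{theorem}

\begin{theorem}[Contact of infinite order]\label{t:point}
Let $z_0$ be a good point of a stationary varifold $V$, with tangent plane $\pi$. There is a $C^\infty$ graph $M$ over $z_0+\pi$, tangent to it at $z_0$, such that for every $N\in\N$
\[
\sup_{\Sigma\cap\B_r(z_0)}\dist(\cdot,M)=o(r^N)\,,\qquad\text{and hence}\qquad\int_{\B_r(z_0)}\dist(\cdot,M)^2\,d\|V\|=o(r^N)\,.
\]
\end{theorem}

For integral varifolds these results are due to Brena, De Lellis and Franceschini \cite[Theorems 1.2 and 1.3]{BDF}; as there, $M$ is not claimed to be minimal. Their pointwise theorem assumes that $\Sigma$ has an approximate tangent plane at $z_0$ and that $\|V\|(\B_r(z_0)\cap\{\Theta\neq Q\})=o(r^m)$. Such a point is good: (G2) is immediate, and (G1) follows because $\|V\|-Q\cH^m\res\Sigma$ has total variation $o(r^m)$ in $\B_r(z_0)$. The refined form \cite[Theorem 7.1]{BDF} of their main result is Theorem \ref{t:strong} below.

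Before \cite{BDF}, the work of Brakke \cite{Brakke} gave $C^{1,\alpha}$ rectifiability, and Menne \cite{MenneC2} proved $C^2$ rectifiability for integral varifolds of locally bounded first variation. Santilli \cite{Santilli} obtained the latter conclusion for real densities bounded from below, when the mean curvature is bounded. Menne \cite{MenneSets} asked whether the support of a stationary integral varifold is almost everywhere pointwise differentiable of all orders. More recently, Kolasi\'nski \cite{Kolasinski} gave a second proof of smooth rectifiability, along lines that he credits to Menne; we know that work only through the account in \cite[\S1.1]{OpenAI1} and do not attempt a detailed comparison. Finally, the preprints \cite{OpenAI1,OpenAI2} assert that the singular set of a stationary integral varifold is $\cH^m$-null, and in fact has dimension at most $m-1$. This is stronger than Theorem \ref{t:rect} for integral varifolds, but much harder: the proof in \cite{OpenAI1} combines fits by minimal graphs, related to those of \cite{BDF}, with a signed excess estimate, a center manifold and a frequency argument.

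None of these results is used here, and neither are Allard's regularity and compactness theorems. Besides basic measure theory and the facts recalled above, we need only elementary properties of harmonic functions and Whitney's extension theorem.

\section{Strategy of the proof}

We keep the outline of \cite{BDF}. At a good point, the distance from $\Sigma$ to a suitable model surface decays at any prescribed rate, and Whitney's theorem turns this into a covering. In \cite{BDF} the models are minimal surfaces. A tilt-excess inequality and a $Q$-valued Lipschitz approximation are developed on their normal bundles, the average of the sheets is compared with a Jacobi field, and the minimal surface system is solved to produce the next model. Three observations make all of this unnecessary.

The main one is that \emph{at points of top density the mean value inequality yields an equality}. Suppose that $v$ is a vector-valued function which is harmonic on $V$, so that $|v-c|^2$ is subharmonic for every constant vector $c$. Suppose also, as is asymptotically the case at most points of a blow-up, that $\Theta(z)$ equals the mass ratio of a ball centered at $z$. Then $|v(z)-c|^2$ is at most the $\|V\|$-average of $|v-c|^2$ on that ball. The terms $|c|^2$ cancel and, $c$ being arbitrary, $v(z)$ must be the average of $v$. This shows at once that limits of normalized heights are single-valued and harmonic, whatever the multiplicity.

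The second observation is that the vertical displacement $y-g(x)$ from a graph satisfies a good differential inequality on every $m$-plane, so that no normal bundle is needed. The third is that the models can be polynomials, provided we include in the excess their failure to be minimal. Updating the model is then linear algebra.

The use of the mean value inequality to avoid Lipschitz approximation comes from the proof of Allard's theorem by De Philippis, Gasparetto and Schulze \cite{DPGS}. They work with mass ratios close to one, derive a partial Harnack inequality, and identify the limit by a viscosity argument of Savin \cite{SavinMSS}, in which squared vertical distances also appear as test functions. The first observation replaces both of these steps. Improvement of flatness by polynomials goes back to Caffarelli \cite{Caffarelli} and Savin \cite{SavinSmall,SavinMSS}.

\subsection{Decay lemma}\label{s:decay}
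We write $z=(x,y)\in\R^m\times\R^n$ and $\pi_0=\R^m\times\{0\}$. Open balls are denoted by $\B_r(z)$ in $\R^{m+n}$ and by $B_r(x)$ in $\R^m$, the center being omitted when it is the origin. For a $C^2$ map $g$ from $\R^m$ to $\R^n$ set
\[
\cM g=\det G\sum_{i,j=1}^m(G^{-1})_{ij}\,\partial_{ij}g\,,\qquad\text{where } G=\mathrm{Id}+Dg^TDg\,.
\]
The equation $\cM g=0$ is the minimal surface system. Thanks to the factor $\det G\geq1$, the coefficients are polynomials in $Dg$; they equal $\delta_{ij}$ when $Dg=0$.

All polynomials will be maps from $\R^m$ to $\R^n$. For $P=\sum_\alpha a_\alpha x^\alpha$ let $\|P\|_r=\sum_\alpha|a_\alpha|r^{|\alpha|}$, so that $|P|\leq\|P\|_r$ on $B_r$. Let $\cP_N$ be the space of polynomials of degree at most $N$ with $P(0)=0$. For $\delta>0$ we define the \emph{excess}
\[
\bE_\delta(P,r)=\frac1r\sup_{z\in\Sigma\cap\B_r}|y-P(x)|+\frac r\delta\,\|\cM P\|_r\,.
\]
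This quantity and $r^{-1}\|P\|_r$ are unchanged if $\Sigma$, the graph of $P$ and the radius $r$ are dilated by the same factor.

\begin{lemma}[Decay lemma]\label{l:decay}
Let the origin be a good point of a stationary varifold $V$, with tangent plane $\pi_0$, and let $N\geq2$. There are $C_0\geq1$ and $\gamma\in(0,\frac14]$, depending on $m,n,N$, and $\delta>0$, depending also on $V$, for which the following holds. If $0<r\leq\delta$ and $P\in\cP_N$ satisfy
\begin{equation}\label{e:small}
r^{-1}\|P\|_r+\bE_\delta(P,r)\leq\delta^2\,,
\end{equation}
then there is $P'\in\cP_N$ with
\begin{equation}\label{e:decay}
r^{-1}\|P'-P\|_r\leq C_0\,\bE_\delta(P,r)\qquad\text{and}\qquad\bE_\delta(P',\gamma r)\leq\gamma^{N-1/2}\,\bE_\delta(P,r)\,.
\end{equation}
\end{lemma}

\subsection{An elliptic estimate for the vertical displacement}
We identify an $m$-plane $S$ with the orthogonal projection onto it. For a $C^2$ function $v$ on $\R^{m+n}$, possibly vector-valued, we set $\nabla_Sv=Dv\circ S$ and, componentwise, $\Delta_Sv=\tr(S\,D^2v)$. When $S=T_zV$ we write $\nabla_V$ and $\Delta_V$. Norms of matrices and tensors are Hilbert--Schmidt norms.

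\begin{proposition}\label{p:vertical}
Let $g\in C^2(\R^m,\R^n)$ and $u(x,y)=y-g(x)$. At every point, and for every $m$-plane $S$,
\[
|\Delta_Su|\leq|\cM g|+\sqrt2\,|D^2g|\,|\nabla_Su|\,.
\]
\end{proposition}

\subsection{Harmonic approximation}
Given radii $r_j\downarrow0$, we let $V_j$ be the image of $V$ under $z\mapsto z/r_j$, and we denote by $\mu_j$, $\Theta_j$ and $\Sigma_j$ its measure, density and support.

\begin{proposition}[Harmonic approximation]\label{p:harmonic}
Let the origin be a good point of a stationary varifold $V$, with tangent plane $\pi_0$. Let $r_j\downarrow0$ and $\eta_j\downarrow0$, and assume that $v_j\in C^2(\R^{m+n},\R^n)$ satisfy
\begin{equation}\label{e:almost}
|v_j|\leq1\quad\text{on }\Sigma_j\cap\B_1\,,\qquad|\Delta_{V_j}v_j|\leq\eta_j\big(1+|\nabla_{V_j}v_j|^2\big)\quad\mu_j\text{-a.e.\ in }\B_1\,.
\end{equation}
Then there is a harmonic function $h\colon B_1\to\R^n$ with $|h|\leq1$ such that, along a subsequence,
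\[
\sup_{z\in\Sigma_j\cap\B_t}|v_j(z)-h(x)|\to0\qquad\text{for every }t<1\,.
\]
\end{proposition}

\section{Preliminaries}

The three lemmas of this section are standard. Their short proofs are included in the Appendix.

\subsection{Stationary varifolds}
The following inequality goes back to Michael and Simon \cite{MS}; see also \cite[Proposition 2.3 and its proof]{DPGS}. It is essential for us to retain the factor $\Theta(z_0)$.

\begin{lemma}[Mean value inequality]\label{l:mean}
Let $V$ be stationary in $U$ and $\B_s(z_0)\Subset U$. If $f\in C^2(U)$ is nonnegative and $\Delta_Vf\geq-\lambda$ holds $\|V\|$-a.e.\ in $\B_s(z_0)$ for a constant $\lambda\geq0$, then
\[
\Theta(z_0)f(z_0)\leq\frac1{\omega_ms^m}\int_{\B_s(z_0)}(f+\lambda s^2)\,d\|V\|\,.
\]
\end{lemma}

\begin{lemma}[Blow-ups]\label{l:blowup}
Let the origin be a good point of density $Q$, with tangent plane $\pi_0$, and let $r_j\downarrow0$.
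\begin{itemize}
\item[(a)] Every limit point of a sequence $z_j\in\Sigma_j$ lies on $\pi_0$. Consequently $|y|=o(|z|)$ as $z\to0$ in $\Sigma$.
\item[(b)] There are $t_j\to0$ such that the sets $\Sigma_j^*=\Sigma_j\cap\{\Theta_j\geq Q-t_j\}$ satisfy $\mu_j(\B_1\setminus\Sigma_j^*)\to0$.
\item[(c)] Every point of $\pi_0\cap\B_1$ is the limit of a sequence $z_j\in\Sigma_j^*$.
\end{itemize}
\end{lemma}

\subsection{Polynomials and Whitney's theorem}
The next lemma is a form of one that Campanato \cite{Campanato} attributes to De Giorgi. Here and below $|F|$ is the Lebesgue measure of $F\subset\R^m$.

\begin{lemma}\label{l:poly}
If $P$ is a polynomial of degree at most $N$ and $F\subset B_r(a)$ is a measurable set with $|F|\geq cr^m>0$, then
\[
r^{|\alpha|}|D^\alpha P(a)|\leq C(m,n,N,c)\sup_F|P|\qquad\text{for all }|\alpha|\leq N\,.
\]
\end{lemma}

\begin{theorem}[Whitney \cite{Whitney}]\label{t:whitney}
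Let $K\subset\R^m$ be compact. For each $a\in K$ let a formal power series centered at $a$ be given, and let $p_a^N$ be its truncation at degree $N$. Assume that for every $N$ there is $C_N$ with
\begin{equation}\label{e:whitney}
|D^\alpha(p_a^N-p_b^N)(a)|\leq C_N|a-b|^{N+1-|\alpha|}\qquad\text{for all }a,b\in K\text{ and }|\alpha|\leq N\,.
\end{equation}
Then there is $g\in C^\infty(\R^m,\R^n)$ whose Taylor series at each $a\in K$ is the given one.
\end{theorem}

When $K$ is a single point the assumption is empty, and the statement is Borel's lemma.

\section{Proof of the elliptic estimate}

We prove Proposition \ref{p:vertical}. Fix $z=(x,y)$ and let $T$ be the graph of the linear map $Dg(x)$. Since $T$ is the image of $J=\binom{\mathrm{Id}}{Dg}$ and $J^TJ=G$, the projection onto $T$ is $JG^{-1}J^T$, whose upper left $m\times m$ block is $G^{-1}$. The only nonzero block of $D^2u$ is the upper left one, which is $-D^2g$. Hence $\Delta_Tu=-\cM g/\det G$, and
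\[
|\Delta_Su|\leq|\Delta_Tu|+|S-T|\,|D^2u|\leq|\cM g|+|S-T|\,|D^2g|\,.
\]
For every $\xi\in\R^{m+n}$ the vector $\xi-(0,Du\,\xi)$ belongs to $T$, so $\dist(\xi,T)\leq|Du\,\xi|$. If $\xi_1,\dots,\xi_m$ is an orthonormal basis of $S$, we conclude that
\[
|S-T|^2=2m-2\tr(ST)=2\sum_{i=1}^m\dist(\xi_i,T)^2\leq2\sum_{i=1}^m|Du\,\xi_i|^2=2|\nabla_Su|^2\,.
\]
The two displays give the claim. \qed

\section{The harmonic approximation}

We prove Proposition \ref{p:harmonic}. Let $Q=\Theta(0)$ and let $\Sigma_j^*$ be as in Lemma \ref{l:blowup}. By (G1), $\mu_j$ converges weakly$^*$ to $Q\cH^m\res\pi_0$. Since $|v_j|\leq1$, we can pass to a subsequence along which $v_j\mu_j$ converges weakly$^*$ in $\B_1$ to $Qh\,\cH^m\res\pi_0$, for a measurable $h\colon B_1\to\R^n$ with $|h|\leq1$. We denote by $h_s(x)$ the average of $h$ over $B_s(x)$.

\step{1} Fix $c\in\R^n$. As soon as $(1+|c|)\eta_j\leq1$, \eqref{e:almost} gives, $\mu_j$-a.e.\ in $\B_1$,
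\[
\Delta_{V_j}|v_j-c|^2=2|\nabla_{V_j}v_j|^2+2(v_j-c)\cdot\Delta_{V_j}v_j\geq-2(1+|c|)\eta_j\,.
\]
Let $z_j\in\Sigma_j$ converge to a point $(x,0)\in\B_1$, and let $0<s<1-|x|$. The limit of the measures $\mu_j$ does not charge the sphere $\partial\B_s((x,0))$, and therefore
\begin{equation}\label{e:limits}
\frac{\mu_j(\B_s(z_j))}{\omega_ms^m}\to Q\,,\qquad\frac1{\omega_ms^m}\int_{\B_s(z_j)}v_j\,d\mu_j\to Q\,h_s(x)\,.
\end{equation}
Moreover Lemma \ref{l:mean} yields, as $j\to\infty$ with $c$ and $s$ fixed,
\begin{equation}\label{e:key}
\Theta_j(z_j)\,|v_j(z_j)-c|^2\leq\frac1{\omega_ms^m}\int_{\B_s(z_j)}|v_j-c|^2\,d\mu_j+o(1)\,.
\end{equation}

\step{2} Assume in addition that $z_j\in\Sigma_j^*$, and let $\ell$ be a limit point of the bounded sequence $v_j(z_j)$. In \eqref{e:key} we use $\Theta_j(z_j)\geq Q-t_j$ and $|v_j-c|^2\leq1-2c\cdot v_j+|c|^2$. By \eqref{e:limits}, after passing to the limit and dividing by $Q$ we find
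\[
|\ell-c|^2\leq1-2c\cdot h_s(x)+|c|^2\,,\qquad\text{and so}\qquad2c\cdot(h_s(x)-\ell)\leq1\,.
\]
As $c\in\R^n$ is arbitrary, $\ell=h_s(x)$. We have shown that $v_j(z_j)\to h_s(x)$.

By Lemma \ref{l:blowup}(c) such a sequence $z_j$ exists for every $x\in B_1$. Hence $h_s(x)$ does not depend on $s\in(0,1-|x|)$. This common value is continuous in $x$ and agrees with $h$ at its Lebesgue points. After a modification on a null set, $h$ is thus continuous and has the mean value property, so it is harmonic.

The convergence $v_j(z_j)\to h(x)$ was obtained by an argument that applies equally to any further subsequence. By compactness, Lemma \ref{l:blowup}(a) and the continuity of $h$, it follows that
\begin{equation}\label{e:top}
\sup_{z\in\Sigma_j^*\cap\B_t}|v_j(z)-h(x)|\to0\qquad\text{for every }t<1\,.
\end{equation}

\step{3} Now let $z_j\in\Sigma_j$ be any sequence converging to $(x,0)\in\B_1$, and take $c=h(x)$ in \eqref{e:key}. On the left we use $\Theta_j(z_j)\geq1$. On the right we use \eqref{e:top} on $\Sigma_j^*$, while the complement contributes at most $4\mu_j(\B_1\setminus\Sigma_j^*)\to0$ to the integral. This gives
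\[
\limsup_{j\to\infty}|v_j(z_j)-h(x)|^2\leq Q\sup_{B_s(x)}|h-h(x)|^2\,.
\]
Letting $s\downarrow0$ we obtain $v_j(z_j)\to h(x)$. The same compactness argument as before extends \eqref{e:top} from $\Sigma_j^*$ to $\Sigma_j$. \qed

\section{Proof of the decay lemma}

In this section constants depend only on $m$, $n$ and $N$.

\subsection{Choice of the constants}
If $h$ is harmonic in $B_1$ and $|h|\leq1$, its Taylor polynomial $H$ of degree $N$ at the origin is harmonic, and by the interior estimates
\begin{equation}\label{e:taylor}
\|H\|_1\leq C_1\,,\qquad|h(x)-H(x)|\leq C_1|x|^{N+1}\quad\text{in }B_{1/2}\,.
\end{equation}
We set $C_0=C_1+1$ and $\gamma=(2C_0)^{-2}$.

We shall need two algebraic facts. First, $\cM$ is a polynomial map from $\cP_N$ to a finite-dimensional space of polynomials, and its differential at $0$ is $\Delta$. Thus
\begin{equation}\label{e:linear}
\|\cM(P+q)-\cM P-\Delta q\|_1\leq C(\|P\|_1+\|q\|_1)\|q\|_1
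\end{equation}
for all $P,q\in\cP_N$ with $\|P\|_1,\|q\|_1\leq1$. Second, for every polynomial $F$ of degree at most $N-2$ there is $q\in\cP_N$ with $\Delta q=F$ and $\|q\|_1\leq C\|F\|_1$. Indeed, on polynomials of degree at most $N-2$ the linear map $w\mapsto\Delta((1-|x|^2)w)$ is injective by the maximum principle, hence invertible, and one takes $q=(1-|x|^2)w-w(0)$.

\subsection{The blow-up}
Suppose that the lemma fails for a sequence $\delta_j\downarrow0$. We then have radii $r_j\leq\delta_j$, which we may take decreasing, and polynomials that satisfy \eqref{e:small} but admit no $P'$ as in \eqref{e:decay}. Dilate by the factor $1/r_j$ and call $P_j$ the resulting polynomials. From now on the excess refers to $V_j$, and we set $\eps_j=\bE_{\delta_j}(P_j,1)$. This number is positive, since otherwise $P'=P_j$ would do. We have
\begin{equation}\label{e:hyp}
\|P_j\|_1+\eps_j\leq\delta_j^2\,,\qquad\|\cM P_j\|_1\leq\delta_j\eps_j\,.
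\end{equation}
The functions $v_j(x,y)=(y-P_j(x))/\eps_j$ satisfy $|v_j|\leq1$ on $\Sigma_j\cap\B_1$. By Proposition \ref{p:vertical} and \eqref{e:hyp},
\[
|\Delta_{V_j}v_j|\leq\delta_j+C\delta_j^2|\nabla_{V_j}v_j|\leq C\delta_j\big(1+|\nabla_{V_j}v_j|^2\big)\qquad\mu_j\text{-a.e.\ in }\B_1\,.
\]
Let $h$ be given by Proposition \ref{p:harmonic}, pass to the corresponding subsequence, and let $H$ be as in \eqref{e:taylor}. Since $0\in\Sigma_j$ and $v_j(0)=0$, we have $h(0)=0$, so $H\in\cP_N$.

\subsection{Updating the polynomial}
Write $\cM P_j=F_j+R_j$, where $F_j$ collects the terms of degree at most $N-2$. All terms of $R_j$ have degree at least $N-1$, so \eqref{e:hyp} implies
\[
\|F_j\|_1\leq\delta_j\eps_j\,,\qquad\|R_j\|_\gamma\leq\gamma^{N-1}\delta_j\eps_j\,.
\]
Choose $q_j\in\cP_N$ with $\Delta q_j=F_j$ and $\|q_j\|_1\leq C\delta_j\eps_j$, and define
\[
P_j'=P_j+\eps_jH-q_j\,.
\]
For large $j$ we have $\|P_j'-P_j\|_1\leq C_0\eps_j$, which is the first inequality in \eqref{e:decay}. Since $\cM P_j+\Delta(P_j'-P_j)=R_j$, \eqref{e:linear} and \eqref{e:hyp} give $\|\cM P_j'-R_j\|_1\leq C\delta_j^2\eps_j$. Therefore
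\[
\frac\gamma{\delta_j}\|\cM P_j'\|_\gamma\leq(\gamma^N+C\delta_j)\,\eps_j\,.
\]
On the other hand $y-P_j'=\eps_j(v_j-h)+\eps_j(h-H)+q_j$, so Proposition \ref{p:harmonic} and \eqref{e:taylor} give
\[
\frac1\gamma\sup_{z\in\Sigma_j\cap\B_\gamma}|y-P_j'(x)|\leq\big(C_1\gamma^N+o(1)\big)\eps_j\,.
\]
Adding the last two estimates and recalling that $C_0\gamma^{1/2}=\frac12$, we find
\[
\bE_{\delta_j}(P_j',\gamma)\leq\big(\tfrac12\gamma^{N-1/2}+o(1)\big)\eps_j\,.
\]
Thus $P_j'$ satisfies \eqref{e:decay} for large $j$, a contradiction. \qed

\section{Proof of smooth rectifiability}

We first iterate the decay lemma at one point.

\begin{proof}[Proof of Theorem \ref{t:point}]
We may assume that $z_0=0$ and $\pi=\pi_0$.

\step{1} We claim that for every $N\geq1$ there is $p^N\in\cP_N$ such that
\begin{equation}\label{e:jet}
|y-p^N(x)|=o(|z|^N)\qquad\text{as }z\to0\text{ in }\Sigma\,.
\end{equation}
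By Lemma \ref{l:blowup}(a) we can take $p^1=0$. For $N\geq2$ let $C_0,\gamma,\delta$ be as in Lemma \ref{l:decay}. Again by Lemma \ref{l:blowup}(a), there is $r_0\leq\delta$ for which $\eps=\bE_\delta(0,r_0)$ satisfies $(2C_0+1)\eps\leq\delta^2$. Set $r_k=\gamma^kr_0$. Starting from $P_0=0$, repeated use of Lemma \ref{l:decay} gives $P_k\in\cP_N$ with
\begin{equation}\label{e:iterate}
\bE_\delta(P_k,r_k)\leq\gamma^{k(N-1/2)}\eps\,,\qquad r_k^{-1}\|P_{k+1}-P_k\|_{r_k}\leq C_0\gamma^{k(N-1/2)}\eps\,.
\end{equation}
Assumption \eqref{e:small} holds at each step: $r^{-1}\|P\|_r$ is nondecreasing in $r$ when $P(0)=0$, and so
\[
r_k^{-1}\|P_k\|_{r_k}\leq\sum_{i<k}r_i^{-1}\|P_{i+1}-P_i\|_{r_i}\leq2C_0\eps\,.
\]
For $i\geq k$, \eqref{e:iterate} implies, with $C$ independent of $i$ and $k$,
\[
\|P_{i+1}-P_i\|_{r_k}\leq(r_k/r_i)^N\|P_{i+1}-P_i\|_{r_i}\leq Cr_k^Nr_i^{1/2}\,.
\]
Hence the $P_k$ converge to some $p^N\in\cP_N$, and $\|p^N-P_k\|_{r_k}\leq Cr_k^{N+1/2}$. Together with the first inequality in \eqref{e:iterate}, this gives $|y-p^N(x)|\leq Cr_k^{N+1/2}$ on $\Sigma\cap\B_{r_k}$ for all $k$, which proves \eqref{e:jet}.

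\step{2} The polynomial $w=p^{N+1}-p^N$ has no terms of degree at most $N$. Suppose instead that its lowest nonzero homogeneous part $w_l$ has degree $l\leq N$. Given $x\in B_1$ and $\rho_j\downarrow0$, Lemma \ref{l:blowup}(c) provides points $(x_j,y_j)\to(x,0)$ with $\rho_j(x_j,y_j)\in\Sigma$. By \eqref{e:jet} we have $w(\rho_jx_j)=o(\rho_j^N)$, so $w_l(x)=\lim_j\rho_j^{-l}w(\rho_jx_j)=0$. As $x$ is arbitrary, this is a contradiction.

The $p^N$ are therefore the truncations of one formal power series. By Borel's lemma they are the Taylor polynomials at $0$ of some $g\in C^\infty(\R^m,\R^n)$. Then $g(0)=0$ and $Dg(0)=0$, and \eqref{e:jet} gives $|y-g(x)|=o(|z|^N)$ on $\Sigma$ for every $N$. We let $M$ be the graph of $g$.
\end{proof}

Theorem \ref{t:rect} is a consequence of the following more precise statement: it suffices to cover each $M_k\cap U$ with countably many pieces of $M_k$ that lie in $U$ and are graphs over disks.

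\begin{theorem}\label{t:strong}
Let $V$ be a stationary varifold in $U$. There are countably many compact sets $\Gamma_k\subset\Sigma$ and $m$-dimensional $C^\infty$ graphs $M_k\supset\Gamma_k$ such that $\|V\|(U\setminus\bigcup_k\Gamma_k)=0$ and
\[
\sup_{\Sigma\cap\B_r(z)}\dist(\cdot,M_k)=o(r^N)\qquad\text{for all }k,\ \text{all }z\in\Gamma_k\text{ and all }N\in\N\,.
\]
\end{theorem}

The deduction from Theorem \ref{t:point} is a Lusin-type argument of a familiar kind; compare \cite{CZ} and \cite[Theorems A and B]{MenneSets}.

\begin{proof}
\textbf{Step 1.} Almost all of $\Sigma$ is covered by countably many $C^1$ submanifolds whose tangent planes agree $\|V\|$-a.e.\ with those of $V$ \cite[\S11]{Simon}. By inner regularity, it is enough to cover almost all of a compact set $\Gamma$ of good points with the following properties. In suitable orthonormal coordinates, $\Gamma=\{z_a=(a,f(a)):a\in A\}$, where $f$ is Lipschitz and $A\subset\R^m$ is compact with diameter at most $1$. Moreover, the tangent plane at each $z_a$ is a graph over $\pi_0$.

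We shall find, for each $\sigma>0$, a compact set $K\subset A$ with $|A\setminus K|\leq\sigma$ and a map $g\in C^\infty(\R^m,\R^n)$ such that
\begin{equation}\label{e:goal}
|y-g(x)|=O(|z-z_a|^{N+1})\quad\text{for $z\in\Sigma$ near $z_a$}\,,\qquad\text{for all }a\in K\text{ and }N\in\N\,.
\end{equation}
In particular $g=f$ on $K$. Since $a\mapsto z_a$ maps Lebesgue null sets to $\|V\|$-null sets, the theorem follows by taking $\sigma=1,\frac12,\frac13,\dots$

Fix a compact neighborhood $W\subset U$ of $\Gamma$, and let $a\in A$. By the inverse function theorem, the surface $M$ given by Theorem \ref{t:point} at $z_a$ is, near $z_a$, the graph of a smooth map $g_a$ defined around $a$. Near $z_a$ we have $|y-g_a(x)|\leq C\dist(z,M)$. Hence, for each $N$, the Taylor polynomial $P=p_a^N$ of degree $N$ of $g_a$ at $a$ satisfies
\begin{equation}\label{e:uniform}
\|P\|_1\leq L\qquad\text{and}\qquad|y-P(x)|\leq L|z-z_a|^{N+1}\quad\text{for all }z\in\Sigma\cap W\,,
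\end{equation}
for some $L$ depending on $a$ and $N$.

\step{2} For integers $N\geq 0$ and $L\geq1$, let $A_{N,L}$ be the set of those $a\in A$ for which \emph{some} polynomial $P$ of degree at most $N$ satisfies \eqref{e:uniform}, and in addition
\begin{equation}\label{e:thick}
|A\cap B_r(a)|\geq r^m/L\qquad\text{for all }0<r\leq1\,.
\end{equation}
These sets are compact, because the polynomials of degree at most $N$ with $\|P\|_1\leq L$ form a compact set and $a\mapsto|A\cap B_r(a)|$ is continuous. They increase with $L$, and by Step 1 their union over $L$ contains every point of $A$ at which $A$ has Lebesgue density one. Choose $L_N$ with $|A\setminus A_{N,L_N}|\leq2^{-N-1}\sigma$ and set $K=\bigcap_{N\geq0}A_{N,L_N}$.

If $a\in K$, the polynomial $P$ in the definition of $A_{N,L_N}$ is necessarily $p_a^N$. Indeed, comparing both with $f$ we see that $|P-p_a^N|=O(r^{N+1})$ on $A\cap B_r(a)$. By \eqref{e:thick} and Lemma \ref{l:poly}, letting $r\downarrow0$, all derivatives of $P-p_a^N$ vanish at $a$. Thus $p_a^N$ satisfies \eqref{e:uniform} with $L=L_N$, for every $a\in K$.

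\step{3} Let $a,b\in K$ be distinct and set $r=|a-b|$. For $x\in A\cap B_r(a)$, the point $z_x=(x,f(x))\in\Sigma\cap W$ is within distance $2(1+\Lip f)r$ of both $z_a$ and $z_b$. So \eqref{e:uniform} gives
\[
|p_a^N(x)-p_b^N(x)|\leq|p_a^N(x)-f(x)|+|f(x)-p_b^N(x)|\leq C_Nr^{N+1}\,,
\]
with $C_N$ independent of $a$ and $b$. By \eqref{e:thick} and Lemma \ref{l:poly}, condition \eqref{e:whitney} holds. Theorem \ref{t:whitney} provides $g\in C^\infty(\R^m,\R^n)$ with Taylor polynomials $p_a^N$ at every $a\in K$, and \eqref{e:goal} follows from \eqref{e:uniform} and Taylor's formula.
\end{proof}

\appendix

\section{Proofs of the auxiliary results}

\begin{proof}[Proof of Lemma \ref{l:mean}]
Assume $z_0=0$. Since $\Delta_V|z|^2=2m$, replacing $f$ with $f+\lambda|z|^2/(2m)$ reduces us to the case $\lambda=0$. Let $\varphi$ be a smooth nonincreasing function on $[0,\infty)$, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. For $0<t\leq s$ set
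\[
I(t)=\int\varphi(|z|/t)f\,d\|V\|\,,\qquad\psi(z)=\int_{|z|}^\infty\rho\,\varphi(\rho/t)\,d\rho\,,\qquad X=\varphi(|z|/t)f\,z+\psi\,Df\,.
\]
Then $\psi\geq0$, $\psi$ vanishes outside $\B_t$, and $D\psi=-\varphi(|z|/t)z$. The terms containing $z\cdot\nabla_Vf$ cancel in the divergence of $X$, and with $S=T_zV$ we obtain
\[
\Div_SX=m\varphi f+\varphi'f\,\frac{|Sz|^2}{t|z|}+\psi\,\Delta_Vf\geq m\varphi f+\varphi'f\,\frac{|z|}t\,,
\]
where $\varphi$ and $\varphi'$ are evaluated at $|z|/t$. Stationarity gives $0\geq mI(t)-tI'(t)$, so $t^{-m}I(t)$ is nondecreasing. Letting $\varphi$ increase to the indicator function of $[0,1)$, we find that $t^{-m}\int_{\B_t}f\,d\|V\|$ is nondecreasing on $(0,s]$. Its limit as $t\downarrow0$ is $\omega_m\Theta(0)f(0)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:blowup}]
(a) Lemma \ref{l:mean} with $f=1$ gives $\mu_j(\B_s(z_j))\geq\omega_ms^m$ for fixed $s$ and large $j$. If a subsequence of $z_j$ converges to $z$, then by (G1) every closed ball centered at $z$ meets $\pi_0$, so $z\in\pi_0$. For the second assertion, given nonzero points $z_j\to0$ in $\Sigma$, apply the first to $z_j/r_j$ with $r_j=|z_j|$.

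(b) By (G2), $\mu_j(\B_1\cap\{\Theta_j<Q-t\})\to0$ for each $t>0$. Let $t_j\to0$ slowly enough.

(c) If $z\in\pi_0$ and $\B_s(z)\subset\B_1$, then $\mu_j(\Sigma_j^*\cap\B_s(z))\to Q\omega_ms^m>0$ by (G1) and (b). Hence $\dist(z,\Sigma_j^*)\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:poly}]
By translation and scaling we may assume $a=0$ and $r=1$. If the claim were false, there would be sets $F_j\subset B_1$ with $|F_j|\geq c$ and polynomials $P_j$ of degree at most $N$ with $\|P_j\|_1=1$ and $\sup_{F_j}|P_j|\to0$. A subsequence converges uniformly on $B_1$ to a polynomial $P\neq0$, and $|B_1\cap\{|P|\leq t\}|\geq c$ for every $t>0$. Then $P$ vanishes on a set of positive measure, which is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Allard} W.~K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. (2) \textbf{95} (1972), 417--491.

\bibitem{Brakke} K.~A. Brakke, \emph{The motion of a surface by its mean curvature}, Mathematical Notes 20, Princeton University Press, 1978.

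\bibitem{BDD} C. Brena, S. Decio and C. De Lellis, \emph{Remarks and conjectures on stationary varifolds}, Rend. Lincei Mat. Appl. \textbf{36} (2025), 409--443.

\bibitem{BDF} C. Brena, C. De Lellis and F. Franceschini, \emph{$C^\infty$ rectifiability of stationary varifolds}, arXiv:2503.00649 (2025).

\bibitem{Caffarelli} L.~A. Caffarelli, \emph{Interior a priori estimates for solutions of fully non-linear equations}, Ann. of Math. (2) \textbf{130} (1989), 189--213.

\bibitem{CZ} A.~P. Calder\'on and A. Zygmund, \emph{Local properties of solutions of elliptic partial differential equations}, Studia Math. \textbf{20} (1961), 171--225.

\bibitem{Campanato} S. Campanato, \emph{Propriet\`a di una famiglia di spazi funzionali}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{18} (1964), 137--160.

\bibitem{DPGS} G. De Philippis, C. Gasparetto and F. Schulze, \emph{A short proof of Allard's and Brakke's regularity theorems}, Int. Math. Res. Not. IMRN (2024), no.~9, 7594--7613.

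\bibitem{Kolasinski} S. Kolasi\'nski, work of 2026 on rectifiability of every finite order, Theorem 1.1 and Corollary 10.8, as cited in \cite[\S1.1]{OpenAI1}.

\bibitem{MenneC2} U. Menne, \emph{Second order rectifiability of integral varifolds of locally bounded first variation}, J. Geom. Anal. \textbf{23} (2013), 709--763.

\bibitem{MenneSets} U. Menne, \emph{Pointwise differentiability of higher order for sets}, Ann. Global Anal. Geom. \textbf{55} (2019), 591--621; arXiv:1603.08587.

\bibitem{MS} J.~H. Michael and L.~M. Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math. \textbf{26} (1973), 361--379.

\bibitem{OpenAI1} OpenAI, \emph{Almost-everywhere regularity of stationary integral varifolds}, preprint, 23 September 2026, \url{https://github.com/openai/math}.

\bibitem{OpenAI2} OpenAI, \emph{A codimension-one bound for the singular set of a stationary integral varifold}, preprint, 5 October 2026, \url{https://github.com/openai/math}.

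\bibitem{Santilli} M. Santilli, \emph{Second order rectifiability of varifolds of bounded mean curvature}, Calc. Var. Partial Differential Equations \textbf{60} (2021), Paper No.~81.

\bibitem{SavinSmall} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations \textbf{32} (2007), 557--578.

\bibitem{SavinMSS} O. Savin, \emph{Viscosity solutions and the minimal surface system}, arXiv:1705.07948 (2017).

\bibitem{Simon} L. Simon, \emph{Lectures on geometric measure theory}, Proceedings of the Centre for Mathematical Analysis 3, Australian National University, 1983.

\bibitem{Whitney} H. Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. \textbf{36} (1934), 63--89.

\end{thebibliography}

\end{document}
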